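\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\Hs}{{\dot H^{\sigma}}}
\newcommand{\Hm}{{\dot H^{\sigma-1}}}

\title[Well-posedness for almost every direction]{Global well-posedness of the 2D anisotropic Navier--Stokes equations for almost every direction of dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

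\begin{document}

\begin{abstract}
We prove that, in the plane, dissipation along a single direction almost always yields global well-posedness at any positive level of Sobolev regularity. Every solenoidal datum in $H^s(\R^2)$, $0<s\leq\frac12$, of any size, generates exactly one global weak solution of finite energy, unless the direction lies in a set of Hausdorff dimension at most $1-2s$. For the linear equation, averaging over directions gains half a derivative. The obstacle in the nonlinear case is that the transporting field itself depends on the direction. We show that this dependence is Lipschitz in a weak norm, and that Lipschitz dependence is enough to keep the gain. Uniqueness follows from a weak-strong principle in which the strong solution may be singular at the initial time.
\end{abstract}

\maketitle

\section{Introduction}
We study incompressible flow on $(0,T)\times\R^2$ with viscosity in one fixed direction,
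\begin{equation}\label{ans}
\left\{
\begin{aligned}
&\partial_tu+\diverg(u\otimes u)+\nabla p=X_\theta^2u,\\
&\diverg u=0,
\end{aligned}\right.
\qquad X_\theta:=e_\theta\cdot\nabla,\quad e_\theta:=(\cos\theta,\sin\theta),
\end{equation}
where $\theta\in\T=\R/2\pi\mathbb Z$. For $\theta=0$, these are the Navier--Stokes equations with horizontal viscosity $\partial_{x_1}^2u$, and changing $\theta$ amounts to rotating the initial datum. Such models come from geophysical fluid dynamics. Their analysis goes back to Chemin, Desjardins, Gallagher and Grenier \cite{cdgg}, and they are the core of the anisotropic Boussinesq systems studied in \cite{cao-wu,danchin-paicu}.

Smooth solutions obey the balance
\begin{equation}\label{energy}
\norm{u(t)}_{L^2}^2+2\int_0^t\norm{X_\theta u(\tau)}_{L^2}^2\;d\tau=\norm{u(0)}_{L^2}^2,
\end{equation}
which singles out the following class.
\begin{defn}
A weak solution to \eqref{ans} on $(0,T)$ is a divergence-free field $u\in L^\infty(0,T;L^2(\R^2))$ with $X_\theta u\in L^2(0,T;L^2(\R^2))$ that satisfies \eqref{ans} when tested with divergence-free fields in $C_c^\infty((0,T)\times\R^2)$. It is global if this holds for every $T$.
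\end{defn}
Demmel and Wiedemann \cite[Theorem 1.2]{dw} proved that every weak solution has a representative in $C([0,T];L^2(\R^2))$ satisfying \eqref{energy}. We always use this representative. See \cite{tan-wu} for the half-plane and \cite{liang} for an Onsager-type criterion.

The Cauchy problem is much less understood. The energy gives no control of oscillations transversal to $e_\theta$, so Leray's compactness argument is unavailable \cite{danchin-paicu}, and both existence and uniqueness for data in $L^2$ are listed as open in \cite{dw}. The well-posedness results in the literature known to us \cite{cao-guo,danchin-paicu,lzz} require a full transversal derivative of the datum. The weak-strong uniqueness theorem of \cite{dw} requires the same of the strong solution. Our main result reduces this full derivative to an arbitrarily small fraction, for every datum and all but very few directions.

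\begin{thm}[Well-posedness for almost every direction]\label{thm-main}
Let $0<s\leq\frac12$ and let $u_0\in H^s(\R^2)$ be divergence-free. There is a Borel set $\mathcal N\subset\T$ with
\[
\dim_H\mathcal N\leq1-2s,
\]
in particular of measure zero, such that the following holds for every $\theta\notin\mathcal N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a global weak solution $u$ to \eqref{ans} with $u(0)=u_0$.
\item Every weak solution on an interval $(0,T)$ with datum $u_0$ coincides with $u$. More generally, weak solutions $v_n$ with $v_n(0)\to u_0$ in $L^2$ converge to $u$ in $C([0,T];L^2)$.
\item We have $u\in L^\infty_{loc}((0,\infty);H^\sigma)$ for some $\sigma>\frac12$.
\end{enumerate}
For almost every $\theta$, \textup{(iii)} holds for all $\sigma<s+\frac12$.
\end{thm}

The set $\mathcal N$ depends on $u_0$. We do not reach the endpoint $s=0$, and we do not decide what happens for $\theta\in\mathcal N$. Thus the problem for an arbitrary $L^2$-datum and a prescribed direction is not settled here.

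Theorem \ref{thm-main} may be compared with the random data theory of \cite{burq-tzvetkov,nps}, where infinitely many independent random variables improve the integrability of the datum. Here a single angle is varied, the datum keeps its shape, and the solution gains derivatives. For the standard horizontal viscosity, we obtain a probabilistic statement that needs neither independence nor moment assumptions.

\begin{cor}[Isotropic data]\label{cor-isotropic}
Let $0<s\leq\frac12$ and let $\mathbf P$ be a rotation-invariant Borel probability measure on the divergence-free fields in $H^s(\R^2)$. Then \textup{(i)--(iii)} hold with $\theta=0$ for $\mathbf P$-almost every $u_0$.
\end{cor}

The solutions we construct satisfy, for some $\sigma\in(\frac12,1)$ and $\kappa,K>0$,
\begin{equation}\label{H}
\norm{u(t)}_{\Hs}^2+\int_{t/2}^t\norm{X_\theta u(\tau)}_{\Hs}^2\;d\tau\leq K^2t^{2\kappa-\sigma}\quad\text{for all }t\in(0,T].
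\end{equation}
For $\kappa=0$, this bound would be invariant under the Navier--Stokes scaling, like the $L^2$-norm. Our second result shows that \eqref{H} excludes every competitor of finite energy.

\begin{thm}[Weak-strong uniqueness]\label{thm-weak-strong}
Let $u$ be a weak solution to \eqref{ans} on $(0,T)$ that satisfies \eqref{H}, with $u(0)\in H^s(\R^2)$ for some $s>0$. If $v_n$ are weak solutions with $v_n(0)\to u(0)$ in $L^2$, then $v_n\to u$ in $C([0,T];L^2)$. In particular, $u$ is the only weak solution with its datum.
\end{thm}

\subsection{Proof strategy}
The semigroup $e^{tX_\theta^2}$ does not improve the isotropic regularity of general data for any fixed $\theta$. On average, however, it gains half a derivative, because
\[
\int_\T e^{-2t(\zeta\cdot e_\theta)^2}\;d\theta\simeq(1+t\abs\zeta^2)^{-1/2}.
\]
This is the mechanism behind velocity averaging \cite{glps} and behind the estimates for exceptional projections in \cite{falconer,peres-schlag}. On the other hand, slightly more than half a derivative controls the nonlinearity, as in the three-dimensional theory \cite{cdgg}. The two exponents match.

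The gain cannot be passed to \eqref{ans} by Duhamel's formula, since the transport term loses a transversal derivative. Moreover, the flow turns wave vectors, and a flow depending arbitrarily on $\theta$ could turn the same wave into the undamped direction for many values of $\theta$. We exclude this in two steps.

In Section \ref{sec-direction}, we show that $\theta\mapsto u^\theta(t)$ is Lipschitz in $\Hm$ on the set of directions for which \eqref{H} holds. Measuring differences in a norm of order close to $-\frac12$ is an idea of Iftimie \cite{iftimie}. In Section \ref{sec-averaging}, which contains the main new argument, we prove an averaging estimate for a linear transport-diffusion equation whose coefficient is merely Lipschitz in $\theta$. In the variable dual to $\theta$, the dissipation becomes a discrete Laplacian, and the gain of half a derivative becomes the decay rate of the one-dimensional heat equation. We capture this rate with a weight of quadratic growth, in the spirit of \cite{gallay-wayne}, and such a weight costs only one derivative in $\theta$. To combine the two steps, we extend $u^\theta$ from the good directions to all of $\T$, as is customary in KAM theory \cite{poeschel}, and use the extension as the coefficient. Chebyshev's inequality then shows that few directions are lost at each dyadic time.

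In Section \ref{sec-global}, we continue the solution for all times by adapting the $\sqrt{q\log q}$-estimate of Cao and Wu \cite{cao-wu}. In Section \ref{sec-uniqueness}, we compare an arbitrary weak solution with a time-dependent frequency truncation of $u$. This is where the energy equality of \cite{dw} enters.

\subsection*{Declaration of AI Use}
The results and the text of this paper were produced by an AI system.

\section{Preliminaries}
We write $\norm\cdot$ and $\ip{\cdot,\cdot}$ for the norm and inner product of $L^2(\R^2)$, and $\ip y=(1+y^2)^{1/2}$. The Fourier transform is unitary, and a symbol is identified with its Fourier multiplier. Vector fields are real and divergence-free. We set $B(u):=\mathbb P\diverg(u\otimes u)$, where $\mathbb P$ is the Leray projector. Throughout, $\sigma\in(\frac12,1)$.

For a parameter $\Lambda>0$, which will usually be $t^{-1/2}$, let
\[
[f]^2=[f]_\theta^2:=\Lambda^2\norm f^2+\norm{X_\theta f}^2.
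\]
By $\int_*$ we denote integration over $\{\xi+\eta+\zeta=0\}$ with respect to $d\xi\,d\eta$. On this set, we define
\[
\omega:=\Lambda+\abs{\xi\cdot e_\theta}+\abs{\eta\cdot e_\theta}+\abs{\zeta\cdot e_\theta},\qquad\ell:=\min\{\abs\xi,\abs\eta,\abs\zeta\}.
\]
Most of our nonlinear estimates reduce to the following inequality. Its left-hand side is symmetric, so the plain $L^2$-norm may be put on any of the three factors.

\begin{lem}\label{lem-trilinear}
With a constant depending only on $\sigma$,
\[
I_\sigma(f_1,f_2,f_3):=\int_*\omega\,\ell^{-\sigma}\abs{\widehat{f_1}(\xi)}\abs{\widehat{f_2}(\eta)}\abs{\widehat{f_3}(\zeta)}\leq C\Lambda^{-\sigma}\norm{f_1}[f_2][f_3].
\]
\end{lem}
\begin{proof}
By rotation and scaling, assume $\theta=0$ and $\Lambda=1$. Then
\[
\omega\leq C\big(\ip{\eta_1}^{-1}+\ip{\zeta_1}^{-1}\big)\ip{\eta_1}\ip{\zeta_1},\qquad
\ell^{-\sigma}\leq C\sum_{z\in\{\xi,\eta,\zeta\}}\big(\abs z^{-\sigma}\mathbf 1_{\abs z\leq1}+\ip{z_2}^{-\sigma}\big).
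\]
It therefore suffices to show that the kernels $\abs z^{-\sigma}\mathbf 1_{\abs z\leq1}$ and $\ip{z'_1}^{-1}\ip{z_2}^{-\sigma}$, with $z,z'\in\{\xi,\eta,\zeta\}$, define bounded forms on $L^2\times L^2\times L^2$. In any dimension, two applications of Cauchy--Schwarz give
\[
\int_*\abs{\phi(z)F_1(\xi)F_2(\eta)F_3(\zeta)}\leq\norm\phi_{L^2}\norm{F_1}_{L^2}\norm{F_2}_{L^2}\norm{F_3}_{L^2}.
\]
For the first kernel, we use this in $\R^2$, recalling $\sigma<1$. For the second, we use it in $\R$, first in the first and then in the second coordinates, recalling $\sigma>\frac12$.
\end{proof}

Next, we write the nonlinearity as a paraproduct \cite{bony} with sharp cutoffs. Define the scalar $f^\sharp$ by $\widehat f(\xi)=i\xi^\perp\abs\xi^{-1}f^\sharp(\xi)$, so that $\abs{f^\sharp}=\abs{\widehat f}$. Then
\[
\ip{B(u),g}=\frac1{2\pi}\int_*\frac{(\xi^\perp\cdot\eta)(\eta\cdot\zeta)}{\abs\xi\abs\eta\abs\zeta}u^\sharp(\xi)u^\sharp(\eta)g^\sharp(\zeta).
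\]
Exchanging $\xi$ and $\eta$ in the region $\abs\xi>\abs\eta$, we find $B(u)=L_uu$, where
\[
\ip{L_bf,g}:=\frac1{2\pi}\int_*\Gamma\,b^\sharp(\xi)f^\sharp(\eta)g^\sharp(\zeta),\qquad
\Gamma:=\frac{\xi\cdot\eta^\perp}{\abs\xi}\,\frac{(\abs\eta^2-\abs\xi^2)_+}{\abs\eta\abs\zeta}.
\]
The second factor of $\Gamma$ lies in $[0,2]$. Hence $\abs\Gamma\leq2\abs\zeta$, and the integral converges if $b,f,g\in L^2$ and $\widehat g$ has compact support. We split $L_b=T_b+S_b$, where $T_b$ has the kernel
\[
\Gamma_0:=\frac{\xi\cdot\eta^\perp}{\abs\xi}\,\mathbf 1_{4\abs\xi\leq\min\{\abs\eta,\abs\zeta\}}.
\]

\begin{lem}\label{lem-kernel}
Both kernels are supported in $\{\abs\xi\leq\abs\eta\}$, the kernel $\Gamma_0$ changes sign when $\eta$ and $\zeta$ are exchanged, and
\begin{equation}\label{kernel}
\abs\Gamma+\abs{\Gamma_0}\leq\frac{3\,\omega\abs\eta}{\Lambda+\abs\xi},\qquad\abs{\Gamma-\Gamma_0}\leq C\omega.
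\end{equation}
\end{lem}
\begin{proof}
The antisymmetry follows from $\xi\cdot\zeta^\perp=-\xi\cdot\eta^\perp$. For $\abs\xi\leq\abs\eta$, the number $\abs{\xi\cdot\eta^\perp}$ is bounded both by $\abs\xi\abs\eta$ and by $\abs\eta(\abs{\xi\cdot e_\theta}+\abs{\eta\cdot e_\theta})$. This gives the first inequality. Where $4\abs\xi\leq\min\{\abs\eta,\abs\zeta\}$, the second factor of $\Gamma$ equals $1+O(\abs\xi/\abs\eta)$, and elsewhere $\abs\eta\leq5\abs\xi$. In both cases, the second inequality follows from the first.
\end{proof}

We call a positive radial symbol $m$ \emph{admissible} if it is locally Lipschitz in $r=\abs\zeta>0$ and $-2\sigma m\leq r\partial_rm\leq2m$. Examples are $r^{2\sigma}$ and, because $\sigma>\frac12$, also $r^{2\sigma-2}$. Admissible symbols satisfy
\begin{equation}\label{transfer}
m(\zeta)^{1/2}\leq C\abs\xi^\sigma\ell^{-\sigma}m(\eta)^{1/2}\quad\text{if }\abs\xi\leq\abs\eta.
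\end{equation}
Indeed, $\abs\zeta\leq2\abs\eta$, so $m(\zeta)\leq4m(\eta)$ if $\abs\zeta\geq\abs\eta/2$. Otherwise, $\abs\eta\leq2\abs\xi$ and $m(\zeta)\leq(\abs\eta/\abs\zeta)^{2\sigma}m(\eta)$.

\begin{lem}\label{lem-weighted}
Let $m$ be admissible and let $b,f,g$ have compact Fourier support. Then, with $C=C(\sigma)$,
\begin{align}
\abs{\ip{S_bf,mg}}&\leq C\Lambda^{-\sigma}\norm b_{\Hs}[m^{1/2}f][m^{1/2}g],\label{est-S}\\
\abs{\ip{L_bf,mf}}&\leq C\Lambda^{-\sigma}\norm b_{\Hs}[m^{1/2}f]^2,\label{est-diag}\\
\abs{\ip{L_bf,mg}}&\leq CI_\sigma\big(\abs D^{\sigma-1}b,\,\abs Dm^{1/2}f,\,m^{1/2}g\big).\label{est-loss}
\end{align}
\end{lem}
\begin{proof}
Estimates \eqref{est-S} and \eqref{est-loss} follow from \eqref{kernel}, \eqref{transfer} and Lemma \ref{lem-trilinear}. Now let $\tilde m$ be any radial symbol with $\abs{\tilde m}+r\abs{\partial_r\tilde m}\leq3m$. By antisymmetry, $2\ip{T_bf,\tilde mf}$ has the kernel $\Gamma_0(\tilde m(\zeta)-\tilde m(\eta))$. On the support of $\Gamma_0$, we have $\abs{\tilde m(\zeta)-\tilde m(\eta)}\leq C\abs\xi\abs\eta^{-1}m(\zeta)$. With \eqref{kernel}, this gives
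\begin{equation}\label{commutator}
\abs{\ip{L_bf,\tilde mf}}\leq C\int_*\mathbf 1_{\abs\xi\leq\abs\eta}\,\omega\,m(\zeta)\abs{\widehat b(\xi)}\abs{\widehat f(\eta)}\abs{\widehat f(\zeta)}.
\end{equation}
For $\tilde m=m$, we obtain \eqref{est-diag} from \eqref{transfer} and Lemma \ref{lem-trilinear}.
\end{proof}

\section{Dependence on the direction}\label{sec-direction}
In this and the next section, we fix $s$ and $u_0$ as in Theorem \ref{thm-main}, and
\[
\tfrac12<\sigma<s+\tfrac12,\qquad\kappa:=s/4.
\]
Let $J_n$ be the multiplier $\mathbf 1_{\abs\zeta\leq n}$, and let $V_n$ be the space of divergence-free fields in its range. The Galerkin system
\begin{equation}\label{galerkin}
\partial_tu^\theta+J_nB(u^\theta)=X_\theta^2u^\theta,\qquad u^\theta(0)=J_nu_0,
\end{equation}
is an ordinary differential equation in $V_n$. Its solution satisfies \eqref{energy}, is therefore global, and depends continuously on $(u_0,\theta)$. We suppress $n$ in the notation. All constants below are independent of $n$.

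Apply \eqref{est-diag} with $m=r^{2\sigma}$ and with $\Lambda^\sigma$ a large multiple of $\norm u_{\Hs}$. This shows that $u=u^\theta$ satisfies
\begin{equation}\label{Hsigma}
\frac d{dt}\norm u_{\Hs}^2+\norm{X_\theta u}_{\Hs}^2\leq C\norm u_{\Hs}^{2+2/\sigma}.
\end{equation}
With $t_j:=2^{-j}$, we define the sets of good directions
\[
G_j=G_j^n:=\big\{\theta\in\T:\ \norm{u^\theta(t_i)}_{\Hs}^2\leq t_i^{2\kappa-\sigma}\text{ for all }i\geq j\big\}.
\]
They are closed and increase with $j$. Since $\norm{u^\theta}_{\Hs}\leq n^\sigma\norm{u_0}$ and $2\kappa<\sigma$, we have $G_j=\T$ once $j$ is large, depending on $n$.

\begin{prop}\label{prop-lipschitz}
There are $j_0$ and $K$, depending only on $s$ and $\sigma$, with the following property. If $j\geq j_0$ and $\theta,\theta'\in G_{j+1}$, then $u^\theta$ satisfies \eqref{H} with $T=t_j$, and
\[
\norm{u^\theta(t)-u^{\theta'}(t)}_{\Hm}\leq K\abs{\theta-\theta'}\,t^{\kappa+(1-\sigma)/2}\quad\text{for }0\leq t\leq t_j.
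\]
\end{prop}
\begin{proof}
Let $i\geq j+1$ and $Y_i:=t_i^{2\kappa-\sigma}$. The quantity $t_iY_i^{1/\sigma}=t_i^{2\kappa/\sigma}$ is small if $j_0$ is large. Hence \eqref{Hsigma} and a continuity argument give
\[
\norm{u^\theta(t)}_{\Hs}^2+\int_{t_i}^t\norm{X_\theta u^\theta}_{\Hs}^2\;d\tau\leq2Y_i\quad\text{for }t_i\leq t\leq2t_i.
\]
For such $t$, the left-hand side of \eqref{H} is at most $2Y_i+2Y_{i+1}\leq16t^{2\kappa-\sigma}$. This proves the first claim.

The difference $z:=u^\theta-u^{\theta'}$ vanishes initially and solves
\[
\partial_tz-X_\theta^2z+J_n\big(L_{u^\theta}z+L_zu^{\theta'}\big)=(X_\theta^2-X_{\theta'}^2)u^{\theta'}.
\]
It is a $C^1$-curve in $\Hm$, because $\partial_tz$ is the divergence of a continuous $L^2$-valued function with Fourier support in a fixed ball. We test with $\abs D^{2\sigma-2}z$ and take $\Lambda=t^{-1/2}$. By \eqref{est-diag}, \eqref{est-loss} and Lemma \ref{lem-trilinear}, the two nonlinear terms are bounded by
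\[
C\Lambda^{-\sigma}\big(\norm{u^\theta}_{\Hs}+\norm{u^{\theta'}}_{\Hs}\big)\big[\abs D^{\sigma-1}z\big]_\theta^2\leq Ct^\kappa\big[\abs D^{\sigma-1}z\big]_\theta^2.
\]
Note that no bound on $X_\theta u^{\theta'}$ is needed here. With $h:=\abs{\theta-\theta'}$, the symbol of $X_\theta^2-X_{\theta'}^2$ is at most $h\abs\zeta(\abs{\zeta\cdot e_\theta}+\abs{\zeta\cdot e_{\theta'}})$ in modulus. The source term therefore contributes at most
\[
h\norm{u^{\theta'}}_{\Hs}\norm{X_\theta z}_{\Hm}+h\norm{X_{\theta'}u^{\theta'}}_{\Hs}\norm z_{\Hm}.
\]
For large $j_0$, the terms containing $X_\theta z$ are absorbed, and $Y:=\norm z_{\Hm}^2$ obeys
\[
Y'\leq Ct^{\kappa-1}Y+Ch^2\norm{u^{\theta'}}_{\Hs}^2+2h\norm{X_{\theta'}u^{\theta'}}_{\Hs}Y^{1/2}.
\]
Gr\"onwall's lemma and Young's inequality yield
\[
\sup_{[0,t]}Y\leq Ch^2\int_0^t\norm{u^{\theta'}}_{\Hs}^2\;d\tau+Ch^2\Big(\int_0^t\norm{X_{\theta'}u^{\theta'}}_{\Hs}\;d\tau\Big)^2\leq Ch^2t^{2\kappa+1-\sigma},
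\]
where we summed \eqref{H} over dyadic intervals and used $\sigma<1$.
\end{proof}

\section{Averaging over directions}\label{sec-averaging}
We fix $d$ with $2(\sigma-s)<d\leq1$, and a Borel measure $\nu$ on $\T$ with $\nu(I)\leq\abs I^d$ for every arc $I$. Our goal is to bound $\nu(\T\setminus G_j)$. We set
\[
a:=\sigma-s+\frac{1-d}2\in\big(0,\tfrac12\big).
\]

\subsection{A single frequency}
Fix $\zeta\in\R^2$, and put $r:=\abs\zeta$ and $\lambda(\theta):=\zeta\cdot e_\theta$. At this frequency, the linear equation is $\partial_tf=-\lambda^2f$ for a function $f$ of $\theta$. Its natural angular scale is
\[
\rho=\rho(t,\zeta):=(M+tr^2)^{-1/2},\qquad\text{so that }r\rho\leq t^{-1/2}.
\]
We need a Lyapunov functional that sees the decay $\int_\T\abs f^2\,d\theta\lesssim\rho^{2a}$ and contains only one derivative of $f$.

\begin{lem}\label{lem-lyapunov}
There are $M\geq1$, $\beta>0$ and a real, even Schwartz function $\varphi$, depending only on $a$, such that the Hermitian form
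\[
Q(f):=\rho^{-2a}\int_\T\Big(\frac{\abs f^2+\rho^2\abs{f'}^2}\beta+\int_\R\frac1\rho\varphi\Big(\frac h\rho\Big)f(\theta+h)\cdot\overline{f(\theta)}\;dh\Big)\;d\theta
\]
on $H^1(\T;\mathbb C^2)$ has the following properties. First,
\begin{equation}\label{Q-equiv}
Q(f)\simeq\rho^{-2a}\int_\T\abs f^2+\rho^2\abs{f'}^2\;d\theta.
\end{equation}
Second, there is a form $P\geq0$ such that
\begin{align}
(\partial_tQ)(f)-2\operatorname{Re}Q(\lambda^2f,f)&\leq-P(f),\label{Q-decay}\\
\rho^{-2a}\int_\T\lambda^2\big(\abs f^2+\rho^2\abs{f'}^2\big)\;d\theta&\leq C\big(P(f)+t^{-1}Q(f)\big).\label{Q-coercive}
\end{align}
All constants depend only on $a$.
\end{lem}
\begin{proof}
Consider the operator $\mathcal H:=\partial_y^2+\frac y2\partial_y+a$. We have $\mathcal He^{-y^2/4}=(a-\frac12)e^{-y^2/4}$, which is strictly negative, and $\mathcal H\ip y^{-2}=(a-1+o(1))\ip y^{-2}$ as $\abs y\to\infty$. For small $\beta>0$, the function
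\[
\gamma(y):=e^{-y^2/4}+\beta\ip y^{-2}
\]
therefore satisfies $\mathcal H\gamma\leq-c\ip y^{-2}$ on $\R$, with some $c>0$. The difference $1/\gamma(y)-\beta^{-1}(1+y^2)$ is an even Schwartz function, and we write it as $\int_\R\varphi(h)e^{ihy}\,dh$. If $f_k$ denotes the coefficients of $f$ in the orthonormal Fourier basis of $L^2(\T)$, then
\[
Q(f)=\sum_{k\in\mathbb Z}\frac{\abs{f_k}^2}{\gamma_k},\qquad\gamma_k:=\rho^{2a}\gamma(\rho k).
\]
Since $\gamma(y)\simeq\ip y^{-2}$, this proves \eqref{Q-equiv}.

After a translation in $\theta$, we may assume $\lambda=r\sin\theta$. Multiplication by $-\lambda^2$ then acts on the coefficients as
\[
(\mathcal Lf)_k:=\tfrac{r^2}4(f_{k+2}-2f_k+f_{k-2}).
\]
Using $\partial_t\rho=-\frac12r^2\rho^3$ and Taylor's formula at $y=\rho k$, we get
\[
\partial_t\gamma_k-(\mathcal L\gamma)_k=-r^2\rho^{2+2a}\big(\mathcal H\gamma(y)+O(\rho\ip y^{-2})\big).
\]
As $\rho\leq M^{-1/2}$, this is nonnegative if $M$ is large. With $F_k:=f_k/\gamma_k$, the left-hand side of \eqref{Q-decay} is consequently at most
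\[
\sum_k\Big(2\operatorname{Re}\overline{F_k}\cdot(\mathcal Lf)_k-\abs{F_k}^2(\mathcal L\gamma)_k\Big)=-\frac{r^2}4\sum_k(\gamma_k+\gamma_{k+2})\abs{F_{k+2}-F_k}^2=:-P(f).
\]
The identity follows by inserting $f_k=\gamma_kF_k$ and shifting indices.

Finally, $\abs{\gamma'}\leq C\gamma$ implies $\gamma_{k+1}\simeq\gamma_k$ and $\abs{\gamma_{k+2}-\gamma_k}\leq C\rho\gamma_k$. Hence
\[
\abs{(\lambda f)_{k+1}}=\tfrac r2\abs{f_{k+2}-f_k}\leq Cr\gamma_k\abs{F_{k+2}-F_k}+Cr\rho\abs{f_k},
\]
and so $Q(\lambda f)\leq C(P(f)+r^2\rho^2Q(f))$. Together with \eqref{Q-equiv} and $\abs{\lambda f'}\leq\abs{(\lambda f)'}+r\abs f$, this gives \eqref{Q-coercive}.
\end{proof}

\subsection{The averaging estimate}
We now show that the decay survives transport by a field that is Lipschitz in the direction.

\begin{prop}\label{prop-averaging}
Let $(t,\theta)\mapsto b^\theta(t)$ be continuous from $[0,T]\times\T$ to $V_n$, with
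\begin{equation}\label{b-bounds}
\norm{b^\theta(t)}_{\Hs}\leq Kt^{\kappa-\sigma/2},\qquad\norm{b^\theta(t)-b^{\theta'}(t)}_{\Hm}\leq K\abs{\theta-\theta'}t^{\kappa+(1-\sigma)/2}
\end{equation}
for all $t\in(0,T]$ and $\theta,\theta'\in\T$. Let $w^\theta$ be the solution in $V_n$ of
\[
\partial_tw^\theta+J_nL_{b^\theta}w^\theta=X_\theta^2w^\theta,\qquad w^\theta(0)=J_nu_0.
\]
There are $T_1,C>0$, depending only on $s,\sigma,d,K$, such that
\[
\int_\T\norm{w^\theta(t)}_{\Hs}^2\;d\nu(\theta)\leq Ct^{s-\sigma}\norm{u_0}_{\dot H^s}^2\quad\text{for }0<t\leq\min\{T,T_1\}.
\]
\end{prop}
\begin{proof}
The map $(b,w)\mapsto J_nL_bw$ is bounded on $V_n\times V_n$, and $b$ is Lipschitz in $\theta$ with values in $V_n$. Thus $w$ is Lipschitz in time with values in $H^1(\T;V_n)$, which justifies the computations below. We take $\Lambda=t^{-1/2}$ and $\mu:=r^{2s}\rho^{-2a}$. Both $\mu$ and $\mu\rho^2$ are admissible, since $\sigma\leq s+a\leq1$. Viewing $\widehat w(t,\zeta)$ as a function of $\theta$, we set
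\begin{gather*}
\mathcal E:=\int_{\R^2}\abs\zeta^{2s}Q(\widehat w(t,\zeta))\;d\zeta,\qquad\mathcal P:=\int_{\R^2}\abs\zeta^{2s}P(\widehat w(t,\zeta))\;d\zeta,\\
\mathcal Z:=\int_\T[\mu^{1/2}w^\theta]_\theta^2+[\mu^{1/2}\rho\,\partial_\theta w^\theta]_\theta^2\;d\theta.
\end{gather*}
Lemma \ref{lem-lyapunov} gives
\begin{equation}\label{E-ineq}
\mathcal Z\leq C(\mathcal P+\mathcal E/t),\qquad\mathcal E'+\mathcal P\leq C(\abs{N_1}+\abs{N_2}+\abs{N_3}),
\end{equation}
where, with $m_h:=\mu\rho^{-1}\varphi(h/\rho)$,
\begin{gather*}
N_1:=\int_\T\ip{L_bw,\mu w}+\ip{L_b\partial_\theta w,\mu\rho^2\partial_\theta w}+\ip{L_{\partial_\theta b}w,\mu\rho^2\partial_\theta w}\;d\theta,\\
N_2:=\int_\T\int_\R\ip{S_{b^\theta}w^\theta,m_hw^{\theta+h}}\;dh\;d\theta,\qquad
N_3:=\int_\T\int_\R\ip{T_{b^\theta}w^\theta,m_hw^{\theta+h}}\;dh\;d\theta.
\end{gather*}
We claim that each of these is bounded by $Ct^\kappa\mathcal Z$.

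\emph{The term $N_1$.} The first two summands are covered by \eqref{est-diag}, because $\Lambda^{-\sigma}\norm b_{\Hs}\leq Kt^\kappa$. By \eqref{est-loss}, Lemma \ref{lem-trilinear} and $r\rho\leq\Lambda$, the third is at most
\[
C\Lambda^{1-\sigma}\norm{\partial_\theta b}_{\Hm}[\mu^{1/2}w]_\theta[\mu^{1/2}\rho\,\partial_\theta w]_\theta,
\]
and $\Lambda^{1-\sigma}\norm{\partial_\theta b}_{\Hm}\leq Kt^\kappa$ by \eqref{b-bounds}.

\emph{The term $N_2$.} Put $\mu_h:=\mu\rho^{-1}\ip{h/\rho}^{-4}$. We have $\abs{\zeta\cdot e_\theta}\leq\abs{\zeta\cdot e_{\theta+h}}+\Lambda\abs h/\rho$ and $\int_\R\mu_h\ip{h/\rho}^2\,dh=\pi\mu$. Therefore,
\begin{equation}\label{shift}
\int_\T\int_\R[\mu_h^{1/2}w^\theta]_\theta^2+[\mu_h^{1/2}w^{\theta+h}]_\theta^2\;dh\;d\theta\leq C\mathcal Z.
\end{equation}
We can write $N_2=\int_\T\ip{S_{b^\theta}w^\theta,\mu g^\theta}\,d\theta$ with $g^\theta:=\int_\R\rho^{-1}\varphi(h/\rho)w^{\theta+h}\,dh$. By Cauchy--Schwarz, $\mu\abs{\widehat{g^\theta}}^2\leq C\int_\R\mu_h\abs{\widehat{w^{\theta+h}}}^2\,dh$. The claim for $N_2$ thus follows from \eqref{est-S} and \eqref{shift}.

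\emph{The term $N_3$.} Here we need a cancellation. Substitute $(\theta,h)\mapsto(\theta+h,-h)$, use $m_{-h}=m_h$, and exchange $\eta$ and $\zeta$. Adding the result to the original expression, we obtain
\[
2N_3=\frac1{2\pi}\int_\T\int_\R\int_*\Gamma_0\,\Xi\,(w^\theta)^\sharp(\eta)(w^{\theta+h})^\sharp(\zeta)\;dh\;d\theta,
\]
where
\[
\Xi:=\big(m_h(\zeta)-m_h(\eta)\big)(b^\theta)^\sharp(\xi)+m_h(\eta)(b^\theta-b^{\theta+h})^\sharp(\xi).
\]
Since $\varphi$ is a Schwartz function, $r\abs{\partial_r\rho}\leq\rho$ and $r\rho\leq\Lambda$, we have
\[
r\abs{\partial_rm_h}\leq C\mu_h,\qquad r\abs h\abs{m_h}\leq C\Lambda\mu_h.
\]
On the support of $\Gamma_0$, the values of $\mu_h$ at radii between $\abs\eta$ and $\abs\zeta$ are comparable, uniformly in $h$. With \eqref{kernel}, this yields
\[
\abs{\Gamma_0\Xi}\leq C\omega\,\mu_h(\eta)^{1/2}\mu_h(\zeta)^{1/2}\Big(\abs{(b^\theta)^\sharp(\xi)}+\frac{\Lambda\abs{(b^\theta-b^{\theta+h})^\sharp(\xi)}}{\abs h\abs\xi}\Big).
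\]
By \eqref{b-bounds}, the last bracket multiplied by $\abs\xi^\sigma$ has $L^2$-norm at most $2Kt^\kappa\Lambda^\sigma$. As $1\leq\abs\xi^\sigma\ell^{-\sigma}$, Lemma \ref{lem-trilinear} gives
\[
\abs{N_3}\leq Ct^\kappa\int_\T\int_\R[\mu_h^{1/2}w^\theta]_\theta[\mu_h^{1/2}w^{\theta+h}]_\theta\;dh\;d\theta,
\]
and \eqref{shift} completes the proof of the claim.

\emph{Conclusion.} For small $T_1$, \eqref{E-ineq} now implies $\mathcal E'\leq Ct^{\kappa-1}\mathcal E$. Since the datum does not depend on $\theta$, we get
\[
\mathcal E(t)\leq C\mathcal E(0)\leq C\norm{u_0}_{\dot H^s}^2.
\]
To pass to the measure $\nu$, divide $\T$ into arcs $I$ of length comparable to $\rho$. On each of them, $\sup_I\abs f^2\leq C\rho^{-1}\int_I\abs f^2+\rho^2\abs{f'}^2\,d\theta$. Summing and using \eqref{Q-equiv}, we find
\[
\int_\T\abs f^2\;d\nu\leq C\rho^{d-1+2a}Q(f)=C\rho^{2(\sigma-s)}Q(f)\leq C(tr^2)^{s-\sigma}Q(f).
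\]
We apply this to $f=\widehat w(t,\zeta)$, multiply by $\abs\zeta^{2\sigma}$ and integrate in $\zeta$.
\end{proof}

\subsection{Exceptional directions}
We define the Borel set
\[
\mathcal N_\sigma:=\bigcap_{j\geq1}\liminf_{n\to\infty}\,(\T\setminus G_j^n).
\]
It depends on neither $d$ nor $\nu$.

\begin{prop}\label{prop-local}
We have $\dim_H\mathcal N_\sigma\leq2(\sigma-s)$. For every $\theta\notin\mathcal N_\sigma$, there are $T>0$ and a weak solution to \eqref{ans} on $(0,T)$ with datum $u_0$ that satisfies \eqref{H}.
\end{prop}
\begin{proof}
Fix $n$, and let $j\geq j_0$ be so large that $t_j\leq T_1$. We claim that
\begin{equation}\label{loss}
\nu(G_{j+1}\setminus G_j)\leq Ct_j^{s/2}\norm{u_0}_{\dot H^s}^2.
\end{equation}
We may assume $G_{j+1}\neq\emptyset$. For $t\in[0,t_j]$, let $b^\theta(t):=u^\theta(t)$ if $\theta\in G_{j+1}$, and interpolate affinely in $\theta$ across each arc of $\T\setminus G_{j+1}$. Affine interpolation preserves norm bounds and Lipschitz constants, so \eqref{b-bounds} holds by Proposition \ref{prop-lipschitz}.

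Let $w$ be as in Proposition \ref{prop-averaging}. For $\theta\in G_{j+1}$, the field $u^\theta$ solves the same linear equation as $w^\theta$, because $B(u)=L_uu$. Hence $w^\theta=u^\theta$ for these $\theta$. In particular,
\[
\norm{w^\theta(t_j)}_{\Hs}^2>t_j^{2\kappa-\sigma}\quad\text{for }\theta\in G_{j+1}\setminus G_j.
\]
Since $s-2\kappa=s/2$, Chebyshev's inequality and Proposition \ref{prop-averaging} give \eqref{loss}.

Recall that $G_i=\T$ for large $i$. Summing \eqref{loss}, we obtain $\nu(\T\setminus G_j^n)\leq Ct_j^{s/2}\norm{u_0}_{\dot H^s}^2$, uniformly in $n$. By Fatou's lemma, $\nu(\mathcal N_\sigma)=0$. As $d>2(\sigma-s)$ and $\nu$ were arbitrary, Lemma \ref{frostman} gives the dimension bound.

Now let $\theta\notin\mathcal N_\sigma$. There is $j\geq j_0$ such that $\theta\in G_{j+1}^n$ for infinitely many $n$. For these $n$, the solutions of \eqref{galerkin} satisfy \eqref{energy} and \eqref{H} with $T=t_j$, and their time derivatives are bounded in $L^\infty(0,T;H^{-3})$. A subsequence converges in $C_w([0,T];L^2)$. By \eqref{H} and Rellich's theorem, it converges strongly in $L^2_{loc}(\R^2)$ at every positive time. By dominated convergence in time, the limit is a weak solution with datum $u_0$. It satisfies \eqref{H} by lower semicontinuity.
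\end{proof}

\section{Global continuation}\label{sec-global}
No further directions have to be removed at later times.

\begin{prop}\label{prop-global}
Let $\theta\in\T$ and let $u_0\in H^\sigma\cap L^\infty$ be divergence-free. Then \eqref{ans} has a global weak solution with datum $u_0$ such that $u\in L^\infty(0,T;H^\sigma)$ and $X_\theta u\in L^2(0,T;H^\sigma)$ for every $T$.
\end{prop}

We may assume $\theta=0$, and we write $\partial_i=\partial_{x_i}$. We mollify the datum and use the smooth solutions of Lemma \ref{smooth}. By the compactness argument at the end of the previous section, it suffices to bound them in the stated spaces. In the rest of this section, $u$ is such a smooth solution, and constants depend only on $\sigma$, $T$ and $\norm{u_0}_{H^\sigma}+\norm{u_0}_{L^\infty}$.

The following estimate is due to Cao and Wu \cite{cao-wu}, who state it with a constant depending on the $H^2$-norm of the datum. We adapt their proof to remove this dependence.

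\begin{lem}\label{lem-cao-wu}
For $q\geq4$ and $t\leq T$, we have $\norm{u_1(t)}_{L^q}^2\leq Cq\log q$.
\end{lem}
\begin{proof}
We begin with the pressure. Incompressibility gives $-\Delta p=2\diverg(u_1\partial_1u)$. Hence $\norm{\nabla p}\leq2D_4^{1/2}$, where $D_4:=\int\abs u^2\abs{\partial_1u}^2\,dx$. The usual representation by Riesz transforms gives $\norm p_{L^k}\leq C\norm u_{L^{2k}}^2$ for $k=2,3$. Testing the equation with $\abs u^2u$, and using Lemma \ref{product} and $\partial_2u_2=-\partial_1u_1$, we get
\begin{align*}
\frac14\frac d{dt}\norm u_{L^4}^4+D_4&\leq3\norm{pu}D_4^{1/2}+\norm{\partial_2p}\,\big\Vert u_2\abs u^2\big\Vert\\
&\leq CD_4^{3/4}\norm u_{L^4}\norm u^{1/2}\norm{\partial_1u}^{1/2}\leq\tfrac12D_4+C\norm{\partial_1u}^2\norm u_{L^4}^4.
\end{align*}
By Gr\"onwall's lemma, $\norm u_{L^4}\leq C$, and both $D_4$ and $g:=1+\norm p_{H^1}^2$ are bounded in $L^1(0,T)$.

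Next, let $F:=\abs{u_1}^{q/2}$. We test the first component with $\abs{u_1}^{q-2}u_1$ and integrate the pressure term by parts. Young's inequality gives
\begin{equation}\label{Lq}
\frac d{dt}\norm F^2+\norm{\partial_1F}^2\leq q^2\int_{\R^2}p^2\abs{u_1}^{q-2}\;dx.
\end{equation}
For $q=6$, this implies $\frac d{dt}\norm{u_1}_{L^6}^2\leq C\norm p_{L^6}^2\leq Cg$. Testing the second component with $u_2^5$ and using Lemma \ref{product}, we find for $G:=u_2^3$ that
\[
\frac16\frac d{dt}\norm G^2+\frac59\norm{\partial_1G}^2\leq\norm{\nabla p}\norm{Gu_2^2}\leq CD_4^{3/4}\norm G^{1/2}\norm{\partial_1G}^{1/2}.
\]
Hence $\frac d{dt}\norm G^2\leq CD_4\norm G^{2/3}$. Altogether, $\norm u_{L^6}\leq C$, and therefore $\norm p_{L^3}\leq C$.

We claim that the right-hand side of \eqref{Lq} is at most
\begin{equation}\label{Lq-claim}
Cg\,q^2\log q\,\big(1+\norm{u_1}_{L^q}^{q-2}\big)+g\norm F^2+Cg^{1/2}\norm F\norm{\partial_1F}.
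\end{equation}
At times when $g\geq q^{10}$, we use $\abs{u_1}^{q-2}\leq1+F^2$ and $q^2p^2\leq q^{10}+\abs p^{5/2}$. The claim then follows from Lemma \ref{product}, since
\[
\big\Vert\partial_2\abs p^{5/2}\big\Vert_{L^1}\leq C\norm p_{L^3}^{3/2}\norm{\nabla p}\leq Cg^{1/2}.
\]
At times when $g<q^{10}$, we split $p=p'+p''$ into the frequencies below and above $q^7$. Then $\norm{p'}_{L^q}^2\leq\norm{p'}^2+\norm{p'}_{L^\infty}^2\leq Cg\log q$, and we treat $p'$ by H\"older's inequality. For $p''$, we use $\abs{u_1}^{q-2}\leq1+F^2$, Lemma \ref{product} and $\norm{p''}\norm{\partial_2p''}\leq q^{-7}g\leq q^{-2}g^{1/2}$. This proves the claim.

By \eqref{Lq} and \eqref{Lq-claim}, the function $y:=(1+\norm{u_1}_{L^q}^q)^{2/q}$ satisfies $y'\leq Cg\,(y+q\log q)$. Since $y(0)\leq C$, Gr\"onwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-global}]
We first propagate the vertical regularity. Let $\tau_hf(x):=f(x_1,x_2+h)$ and $\delta_hf:=\tau_hf-f$. We set
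\[
A^2:=\norm u^2+\int_\R\norm{\delta_hu}^2\frac{dh}{\abs h^{1+2\sigma}}\simeq\norm{\ip{\xi_2}^\sigma\widehat u}^2,
\]
and we let $A_1$ be the same quantity for $\partial_1u$. Since $\partial_2\tau_hu=\partial_h\delta_hu$, we have
\[
\frac12\frac d{dt}\norm{\delta_hu}^2+\norm{\partial_1\delta_hu}^2=-\int_{\R^2}\delta_hu_1\,\partial_1\tau_hu\cdot\delta_hu\;dx-\frac12\int_{\R^2}\delta_hu_2\,\partial_h\abs{\delta_hu}^2\;dx.
\]
In the first integral, we integrate the term containing $\partial_1\tau_hu_1$ by parts, and we apply Lemma \ref{product} to $\delta_hu_1\delta_hu_2$ in the term containing $\partial_1\tau_hu_2$. This bounds it by
\[
C\big(\norm{u_1}_{L^\infty}+\norm{\partial_1u}\big)\norm{\delta_hu}\norm{\partial_1\delta_hu}.
\]
We multiply the second integral by $\abs h^{-1-2\sigma}$ and integrate by parts in $h$. There are no boundary terms, since $u$ is smooth and $\sigma<1$. By incompressibility,
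\[
\partial_h\frac{\delta_hu_2}{\abs h^{1+2\sigma}}=-\frac{\partial_1\Theta_h}{\abs h^{1+2\sigma}},\qquad\Theta_h:=\tau_hu_1-\frac{1+2\sigma}h\int_0^h\tau_{h'}u_1\;dh'.
\]
As $\abs{\Theta_h}\leq4\norm{u_1}_{L^\infty}$, an integration by parts in $x_1$ bounds this contribution by $C\norm{u_1}_{L^\infty}AA_1$. We arrive at
\begin{equation}\label{vertical}
\frac d{dt}A^2+A_1^2\leq C\big(\norm{u_1}_{L^\infty}^2+\norm{\partial_1u}^2\big)A^2.
\end{equation}

For $0\leq\delta<\sigma-\frac12$, Cauchy--Schwarz gives
\begin{equation}\label{embedding}
\int_{\R^2}\abs\xi^\delta\abs{\widehat u}\;d\xi\leq C\norm{\ip{\xi_1}\ip{\xi_2}^\sigma\widehat u}\leq C(A+A_1).
\end{equation}
Fix such a $\delta>0$. A smooth frequency splitting and Bernstein's inequality yield $\norm{u_1}_{L^\infty}\leq CN^{2/q}\norm{u_1}_{L^q}+CN^{-\delta}(A+A_1)$. We choose $N^\delta=16+A+A_1$ and $q=2\log(16+A+A_1)$. By Lemma \ref{lem-cao-wu},
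\[
\norm{u_1}_{L^\infty}^2\leq C\Phi(A+A_1),\qquad\Phi(y):=\log(16+y)\log\log(16+y).
\]
If $A_1\leq(16+A)^2$, then $\Phi(A+A_1)\leq C\Phi(A)$. Otherwise, $C\Phi(A+A_1)A^2\leq C\Phi(2A_1)A_1\leq A_1^2+C'$. In both cases, \eqref{vertical} implies
\[
\frac d{dt}A^2\leq C\big(\Phi(A)+\norm{\partial_1u}^2\big)A^2+C.
\]
Since $\int_1^\infty\frac{dy}{y\Phi(y)}=\infty$, we conclude that $A\leq C$ on $[0,T]$.

Finally, $\norm u_{\Hs}\leq C(A+\norm u^{1-\sigma}\norm{\partial_1u}^\sigma)$, so $\norm u_{\Hs}^{2/\sigma}$ is bounded in $L^1(0,T)$. Inequality \eqref{Hsigma} also holds for smooth solutions, because \eqref{est-diag} extends to them by density. Gr\"onwall's lemma gives the required bounds.
\end{proof}

\section{Weak-strong uniqueness}\label{sec-uniqueness}
The usual relative energy argument needs a full derivative of $u$. We therefore truncate $u$ at frequency $Rt^{-1/2}$, and we give low frequencies a weight of size up to $R^\alpha$, where $\frac12<\alpha<\sigma$. The truncation error has size $R^{-\sigma}$, which beats this weight as $R\to\infty$.

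\begin{proof}[Proof of Theorem \ref{thm-weak-strong}]
We may assume $s\leq1$. Write $u_0=u(0)$, let $R$ be large, and let $v$ be a weak solution with $\norm{v(0)-u_0}\leq R^{-2}$. We will find $T_*\in(0,1]$, depending only on $K,\kappa,\sigma$, such that
\begin{equation}\label{stability}
\norm{v(t)-u(t)}\leq CR^{-\sigma}\quad\text{for }0\leq t\leq\min\{T,T_*\},
\end{equation}
with $C$ independent of $R$ and $v$. This proves the theorem up to time $T_*$. For $t'\in[T_*,T)$, the shifted solution $u(t'+\cdot)$ has its datum in $H^\sigma$ and satisfies \eqref{H} with $\kappa=\sigma/2$ and a constant independent of $t'$. Finitely many repetitions therefore cover $[0,T]$.

\emph{Step 1: The initial layer.} The equation bounds $\partial_tv$ in $L^\infty(0,T;H^{-3})$, so $\norm{v(t)-v(0)}_{H^{-s}}\leq Ct^{s/3}$ by interpolation. Since $\norm{v(t)}\leq\norm{v(0)}$, we obtain
\[
\norm{v(t)-u_0}^2\leq\norm{v(0)-u_0}^2+2\ip{v(0)-v(t),u_0}\leq R^{-4}+Ct^{s/3}.
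\]
The same holds for $u$. Hence
\begin{equation}\label{layer}
\norm{v(t)-u(t)}\leq CR^{-2}\quad\text{for }t\leq t_R:=R^{-12/s}.
\end{equation}

\emph{Step 2: The weighted relative energy.} For $t\geq t_R$, let $\Lambda:=t^{-1/2}$, $N:=R\Lambda$ and $\eps:=Kt^\kappa$, so that $\Lambda^{-\sigma}\norm u_{\Hs}\leq\eps$. Choose a smooth radial $\chi$ with $0\leq\chi\leq1$ that equals $1$ on $B_{1/2}$ and vanishes outside $B_1$. Put $\chi_N:=\chi(\cdot/N)$ and $\alpha:=\frac12(\sigma+\frac12)$. We define
\begin{gather*}
\tilde u:=\chi_Nu,\qquad w:=v-\tilde u,\qquad W_0:=R^{2\alpha}(1+t\abs\zeta^2)^{-\alpha},\qquad W:=\max\{1,W_0\},\\
E:=\norm{W^{1/2}w}^2,\qquad Z:=\norm{X_\theta W^{1/2}w}^2.
\end{gather*}
The symbols $W_0$ and $W$ are admissible and nonincreasing in $t$, and $W-1$ has compact support. Moreover,
\begin{equation}\label{W}
W^{1/2}\simeq\Big(\frac N{\Lambda+\abs\zeta}\Big)^\alpha\ \text{ for }\abs\zeta\leq N,\qquad W\leq C\ \text{ for }\abs\zeta\geq N/4.
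\end{equation}
In particular, $\norm{W^{1/2}(u-\tilde u)}\leq C\eps R^{-\sigma}$. With \eqref{layer} and $W\leq R^{2\alpha}$, this gives $E(t_R)\leq CR^{-2\sigma}$.

We expand $E=\norm v^2-2\ip{v,\tilde u}+\norm{\tilde u}^2+\ip{(W-1)w,w}$. The first term is differentiated by means of the energy equality \eqref{energy}. For the others, the equations are only tested with fields of compact Fourier support. Using $\partial_tW\leq0$, we find, for almost every $t$,
\[
\tfrac12E'+Z\leq-\ip{B(v),(W-1)w-\tilde u}+\ip{\chi_NB(u)-(\partial_t\chi_N)u,Ww}.
\]
At a fixed time, the right-hand side is a continuous function of $v\in L^2$. To estimate it in terms of $E$ and $Z$, we may thus replace $v$ by $J_nv$ and let $n\to\infty$ afterwards. Then $\ip{B(v),v}=\ip{B(w),w}=0$, and the right-hand side equals $-(I_1+\dots+I_5)$, where
\begin{gather*}
I_1:=\ip{L_{\tilde u}w,Ww},\qquad I_2:=\ip{L_w\tilde u,Ww},\qquad I_3:=\ip{L_ww,(W-1)w},\\
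I_4:=\ip{L_{\tilde u}\tilde u-\chi_NL_uu,Ww},\qquad I_5:=\ip{(\partial_t\chi_N)u,Ww}.
\end{gather*}

\emph{Step 3: The five terms.} Note that $[W^{1/2}w]^2=Z+E/t$. By \eqref{est-diag},
\[
\abs{I_1}\leq C\eps[W^{1/2}w]^2.
\]
In $I_2$, we have $\abs\xi\leq\abs\eta\leq N$. From \eqref{kernel}, \eqref{transfer}, \eqref{W} and $1-\sigma<\alpha$, we deduce
\[
\abs\Gamma W(\zeta)^{1/2}\leq C\omega\,\ell^{-\sigma}\abs\eta^\sigma\Big(\frac{\Lambda+\abs\eta}{\Lambda+\abs\xi}\Big)^{1-\sigma}W(\eta)^{1/2}\leq C\omega\,\ell^{-\sigma}\abs\eta^\sigma W(\xi)^{1/2}.
\]
By Lemma \ref{lem-trilinear}, $I_2$ therefore obeys the same bound as $I_1$.

For $I_3$, we use \eqref{commutator} with $\tilde m=W-1$ and $m=W_0$. We have $W_0(\zeta)\leq R^\alpha\Lambda^\alpha\ell^{-\alpha}W(\zeta)^{1/2}$. Lemma \ref{lem-trilinear}, with $\alpha$ in place of $\sigma$, gives
\[
\abs{I_3}\leq CR^\alpha\norm w[w][W^{1/2}w]\leq CR^\alpha E^{1/2}[W^{1/2}w]^2.
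\]

As a form in $(u,u,Ww)$, the term $I_4$ has the kernel $\Gamma\,(\chi_N(\xi)\chi_N(\eta)-\chi_N(\zeta))$. The bracket vanishes for $\abs\eta\leq N/4$, and it is always $O(\abs\xi/\abs\eta)$. The latter is clear if $\abs\xi\geq\abs\eta/2$. Otherwise, the bracket vanishes for $\abs\eta\geq2N$ and is $O(\abs\xi/N)$ for smaller $\eta$. By \eqref{kernel}, \eqref{transfer} and \eqref{W}, the kernel times $W(\zeta)^{1/2}$ is thus at most $C\omega\ell^{-\sigma}\abs\xi^\sigma\mathbf 1_{\abs\eta\geq N/4}$ in modulus. Hence
\[
\abs{I_4}\leq C\eps N^{-\sigma}\big[\abs D^\sigma u\big][W^{1/2}w].
\]
Finally, $\abs{\partial_t\chi_N}\leq Ct^{-1}\mathbf 1_{\abs\zeta\geq N/2}$, so that $\abs{I_5}\leq C\eps R^{-\sigma}\Lambda[W^{1/2}w]$.

\emph{Step 4: Conclusion.} By Young's inequality, there is $C_0=C_0(\sigma)$ such that
\[
\tfrac12E'+Z\leq C_0\big(\eps+R^\alpha E^{1/2}\big)\Big(Z+\frac Et\Big)+C_0R^{-2\sigma}\psi(t),
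\]
where $\psi(t):=\eps\,(t^{-1}+t^\sigma[\abs D^\sigma u]^2)$. Summing \eqref{H} over dyadic intervals shows $\psi\in L^1(0,T)$. We choose $T_*\leq1$ with $C_0KT_*^\kappa\leq\frac12$. Let $R$ be large and $t\leq\min\{T,T_*\}$. As long as $R^\alpha E^{1/2}\leq1/\log R$, the terms with $Z$ are absorbed, and
\[
E'\leq C\Big(t^{\kappa-1}+\frac1{t\log R}\Big)E+CR^{-2\sigma}\psi.
\]
Since $\int_{t_R}^1\frac{dt}{t\log R}=12/s$, Gr\"onwall's lemma gives $E\leq CR^{-2\sigma}$ with $C$ independent of $R$. But then $R^\alpha E^{1/2}\leq CR^{\alpha-\sigma}$, which is less than $1/(2\log R)$ for large $R$. By continuity, the bound on $E$ persists up to $\min\{T,T_*\}$. Together with \eqref{layer} and $\norm{v-u}\leq E^{1/2}+\norm{u-\tilde u}$, this proves \eqref{stability}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\sigma\in(\frac12,s+\frac12)$ and $\theta\notin\mathcal N_\sigma$. Proposition \ref{prop-local} provides a local weak solution satisfying \eqref{H}. At almost every positive time $t'$ of its existence, both $u(t')$ and $X_\theta u(t')$ belong to $H^\sigma$. Then $u(t')\in L^\infty$ by \eqref{embedding}, and Proposition \ref{prop-global} continues $u$ from $t'$ to a global weak solution. This solution satisfies \eqref{H} for every $T$, with $K$ depending on $T$. Thus (i) and (iii) hold, and (ii) follows from Theorem \ref{thm-weak-strong}.

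Let $\mathcal N$ be the intersection of the sets $\mathcal N_\sigma$ over all rational $\sigma\in(\frac12,s+\frac12)$. Then $\dim_H\mathcal N\leq1-2s$. Each $\mathcal N_\sigma$ has dimension less than one, so the union of these sets has measure zero. Outside this union, the solutions obtained for different $\sigma$ coincide by (ii). This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-isotropic}]
Fix $\sigma\in(\frac12,s+\frac12)$. The sets $\{(u_0,\theta):\theta\in G_j^n\}$ are closed, so $\{(u_0,\theta):\theta\in\mathcal N_\sigma\}$ is a Borel set. It is invariant under simultaneous rotation of $u_0$ and $e_\theta$. Hence $\mathbf P(\{u_0:\theta\in\mathcal N_\sigma\})$ does not depend on $\theta$. Its integral over $\T$ vanishes by Fubini's theorem and Proposition \ref{prop-local}. Thus $0\notin\mathcal N_\sigma$ almost surely, and the previous proof applies.
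\end{proof}

\appendix
\section{Auxiliary analytic results}
\begin{lem}[Anisotropic product estimate]\label{product}
If $f,\partial_1f\in L^2(\R^2)$ and $g,\partial_2g\in L^1(\R^2)$, then
\[
\int_{\R^2}f^2\abs g\;dx\leq2\norm f\norm{\partial_1f}\norm{\partial_2g}_{L^1}.
\]
In particular, $\norm{f_1f_2}^2\leq4\norm{f_1}\norm{\partial_1f_1}\norm{f_2}\norm{\partial_2f_2}$.
\end{lem}
\begin{proof}
The integral is at most $\int_\R\sup_{x_1}f^2\,dx_2\cdot\sup_{x_2}\int_\R\abs g\,dx_1$. Apply the fundamental theorem of calculus to both factors.
\end{proof}

\begin{lem}[Frostman's lemma]\label{frostman}
Let $d>0$ and let $\mathcal A\subset\T$ be a Borel set with $\dim_H\mathcal A>d$. Then there is a Borel measure $\nu$ with $\nu(\mathcal A)>0$ and $\nu(I)\leq\abs I^d$ for every arc $I$.
\end{lem}
\begin{proof}
See \cite[Theorem 8.8]{mattila}.
\end{proof}

\begin{lem}[Smooth solutions]\label{smooth}
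For a divergence-free datum in $\bigcap_kH^k(\R^2)$, system \eqref{ans} has a global solution that belongs to $C([0,\infty);H^k)$ for every $k$.
\end{lem}
\begin{proof}
The vorticity obeys the maximum principle, and the viscous term has a good sign in every $H^k$-estimate. The classical proof for the two-dimensional Euler equations \cite[Chapter 3]{majda-bertozzi} therefore applies. See also \cite{danchin-paicu}, with vanishing temperature.
\end{proof}

\end{document}
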